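\documentclass[a4paper,british]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{babel,amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\sA}{\mathscr A}\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}\newcommand{\sW}{\mathscr W}
\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}
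\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\pos}[1]{\langle H^{#1}\rangle}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\reg}{reg}

\title[Projective flatness and uniformisation for big classes]{Projective flatness and uniformisation for big classes on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb, Kebekus and Peternell characterised quotients of projective spaces and Abelian varieties, among klt varieties with nef anti-canonical divisor, by semistability of the canonical extension and the Miyaoka-Yau equality with respect to an ample divisor. We determine the case of equality for every normal projective variety and every big real divisor class. Up to divisors of degree zero and a finite cover, the varieties that occur are projective spaces and principal $(\bC^*)^k$-bundles over Abelian varieties. The main tool is a criterion for projective flatness of sheaves that are semistable with respect to a big class. It does not require a Zariski decomposition.
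\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Miyaoka-Yau equality and uniformisation}

Let $X$ be a normal complex projective variety of dimension $n\ge2$. Its \emph{canonical extension} $\sE_X$ is the reflexive sheaf given on $X_{\reg}$ by the Atiyah sequence of the anti-canonical bundle,
\[
0\to\sO_{X_{\reg}}\to\sE_X|_{X_{\reg}}\to\sT_{X_{\reg}}\to0 .
\]
Write $\Delta=2r\,c_2-(r-1)\,c_1^2$ for the discriminant of a sheaf of rank $r$. If $X$ is smooth, then $\Delta(\sE_X)=2(n+1)\,c_2(X)-n\,c_1(X)^2$ is the Miyaoka-Yau class.

Suppose that $X$ is klt and that $-K_X$ is nef. Greb, Kebekus and Peternell proved in \cite[Thm.~1.3]{GKP22} that $X$ is a quasi-étale quotient of $\bP^n$ or of an Abelian variety if and only if there is an ample divisor $H$ such that $\sE_X$ is $H$-semistable and its $\bQ$-discriminant satisfies $\widehat\Delta(\sE_X)\cdot H^{n-2}=0$. Dailly obtained a version for log Fano pairs with standard coefficients, \cite{Dai25}.

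More recently, ample divisors have been replaced by big classes. Iwai, Jinnouchi and Zhang proved Bogomolov-Gieseker and Miyaoka-Yau inequalities in that setting, \cite{IJZ25}. The work closest to ours is Jinnouchi's study of the case of equality, \cite{Jin26}. He treats the class $H=-K_X$ on a K-stable klt variety that is smooth in codimension two and has big anti-canonical divisor, and shows that equality forces the anti-canonical model to be a quotient of $\bP^n$. There, K-stability guarantees in advance that this model exists.

The present paper settles the case of equality for all big classes, with no assumption on the singularities or on $K_X$.

\subsubsection*{Stability and discriminants for big classes}

Let $H$ be a big $\bR$-Cartier divisor on $X$. The powers of $H$ are replaced by the positive products $\pos{k}$ of \cite{BFJ09}, recalled in Section~\ref{ssec:pos}. They agree with $H^k$ if $H$ is nef. A reflexive sheaf is \emph{$H$-semistable} if its reflexive pull-back to a resolution is slope-semistable with respect to $\pos{n-1}$. An effective divisor $Z$ is \emph{null} if $Z\cdot\pos{n-1}=0$. A dense open set $X^\circ\subseteq X$ is \emph{$H$-large} if all prime divisors in its complement are null. If $H$ is ample, this says that $X^\circ$ is \emph{big}, that is, its complement has codimension at least two.

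\begin{defn}[Models and discriminant]\label{def:disc}
A \emph{model} of a reflexive sheaf $\sF$ on $X$ consists of a Galois alteration $\pi:\widehat X\to X$ and a Galois-invariant, locally free extension $\sV$ of $\pi^*(\sF|_{X^\circ})$ to $\widehat X$, for some $H$-large open set $X^\circ$. We set
\[
\Delta_H(\sF):=\inf_{(\pi,\sV)}\ \frac{1}{\deg\pi}\,\Delta(\sV)\cdot\pos{n-2}.
\]
\end{defn}

\begin{rem}[Comparison with other discriminants]\label{rem:compare}
This is a variant of the discriminants of \cite{Che25,Jin26}, which use birational $\pi$ only and are therefore at least as large. If $X$ is smooth, then $\Delta_H(\sE_X)\le\Delta(\sE_X)\cdot\pos{n-2}$. If $X$ is klt and $H$ is nef, then $\Delta_H(\sF)\le\widehat\Delta(\sF)\cdot H^{n-2}$, because $\bQ$-Chern classes are computed on a Galois cover where the reflexive pull-back of $\sF$ is locally free in codimension two, \cite[Sect.~3]{GKPT19}. We will see that $\Delta_H(\sF)\ge0$ for semistable $\sF$. For such sheaves, vanishing of any of these discriminants therefore implies $\Delta_H(\sF)=0$.
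\end{rem}

\subsection{Main result}

A \emph{torus bundle} is an algebraic principal $(\bC^*)^k$-bundle over an Abelian variety. We allow $k=0$.

\begin{thm}[Uniformisation for big classes]\label{thm:main}
Let $X$ be a normal projective variety of dimension $n\ge2$ and let $H$ be a big $\bR$-Cartier divisor. The following are equivalent.
\begin{enumerate}
\item\label{il:a} The canonical extension $\sE_X$ is $H$-semistable, and $\Delta_H(\sE_X)=0$.
\item\label{il:b} Some $H$-large open set $X^\circ\subseteq X_{\reg}$ has a finite étale Galois cover that is isomorphic to a big open subset of $\bP^n$ or of a torus bundle.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is proven in Section~\ref{ssec:pfmain}. Section~\ref{sec:ex} shows that torus bundles with $k>0$ do occur, that equality can hold for classes without a Zariski decomposition on any birational model, and that bigness cannot be dropped.

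\subsection{Application to quotients of projective spaces and Abelian varieties}

In many situations the bundles with $k>0$ can be excluded. Existence of an ample model for $H$ is then part of the conclusion.

\begin{cor}[Uniformisation of the ample model]\label{cor:model}
Assume Condition~\ref{il:a} of Theorem~\ref{thm:main}. Assume also that $K_X\cdot\pos{n-1}\ne0$, or that $X$ is klt with $-K_X$ nef. Then there is a birational contraction $X\dashrightarrow Y$ to a quasi-étale quotient of $\bP^n$ or of an Abelian variety such that, on a common resolution $p:M\to X$, $q:M\to Y$,
\[
p^*H=q^*H_Y+Z,\qquad H_Y\text{ ample},\quad Z\text{ effective and $q$-exceptional}.
\]
If $K_X\cdot\pos{n-1}\neq0$, then $Y$ is a quotient of $\bP^n$.
\end{cor}

The first assumption holds whenever $H=-K_X$ is big. Semistability of $\sE_X$ and the Miyaoka-Yau equality thus imply by themselves that the anti-canonical ring is finitely generated, and that the anti-canonical model is a quotient of $\bP^n$. For ample $H$, we can say exactly how large the non-klt locus may be.

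\begin{cor}[Ample classes]\label{cor:ample}
Assume Condition~\ref{il:a} of Theorem~\ref{thm:main} with $H$ ample. If $X$ is klt away from a closed set of dimension less than $\frac{n-1}2$, then $X$ is a quasi-étale quotient of $\bP^n$ or of an Abelian variety. The bound is optimal for every $n\ge3$.
\end{cor}

By Remark~\ref{rem:compare}, either corollary contains the uniformisation statement of \cite[Thm.~1.3]{GKP22}.

\subsection{Projectively flat sheaves and big classes}

The proofs rest on the following extension of \cite[Prop.~1.6]{GKP22}.

\begin{thm}[Criterion for projective flatness]\label{thm:flat}
Let $X$ and $H$ be as in Theorem~\ref{thm:main}, and let $\sF$ be an $H$-semistable reflexive sheaf. Then $\Delta_H(\sF)\ge0$. If equality holds, then $\sF$ is locally free and projectively flat on an $H$-large open set $X^\circ\subseteq X_{\reg}$. Moreover, the pull-back of $\sF$ to a suitable finite étale Galois cover of $X^\circ$ extends to a vector bundle $\sV$ on a smooth projective compactification, such that $\End\sV$ is numerically flat.
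\end{thm}

The inequality is essentially that of \cite{IJZ25}. In the case of equality for their discriminants, Chen \cite{Che25} and Jinnouchi \cite{Jin26} use Hermitian-Yang-Mills metrics to prove that the Jordan-Hölder factors of $\sF$ are projectively flat on the ample locus. They treat Kähler classes and big classes with a bimeromorphic Zariski decomposition, respectively. Their results also cover non-projective spaces, which ours do not.

Our argument is algebraic. We replace the factors of $\pos{n-2}$ by a fixed ample class, one at a time. The error in each step is a sum of discriminants of restrictions to null divisors. Elementary transformations make these restrictions almost semistable, and Bogomolov's inequality on the divisors then controls the error. The use of elementary transformations to improve a restriction goes back to Langton \cite{Lgt75}; see also \cite{CS20}.

\section{Conventions and notation}

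\subsection{Global conventions}

We work over $\bC$. An \emph{alteration} is a surjective, generically finite morphism from a projective manifold. It is \emph{Galois} if the extension of function fields is Galois and the group acts biregularly. Pull-backs of divisor classes are omitted from the notation. From now on, \emph{intersection numbers and slopes on an alteration are divided by its degree}. With this convention, $\mu$, $\mu_{\max}$ and $\mu_{\min}$ are invariant under pull-back. We write $L\le L'$ if $L'-L$ is pseudo-effective on a common model. Products of nef classes are monotone for this order.

\subsection{Positive products and null divisors}\label{ssec:pos}

Let $\mathcal N(H)$ be the set of nef classes $L$ on resolutions of $X$ such that $H-L$ is big. This set is directed; see Lemma~\ref{lem:good}. If $\gamma$ is a cycle class of codimension $n-k$ on an alteration of $X$, then monotonicity shows that the limit
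\[
\gamma\cdot\pos{k}:=\lim_{L\in\mathcal N(H)}\gamma\cdot L^k
\]
exists, \cite[Sect.~2]{BFJ09}.

\begin{fact}[Null divisors]\label{fact:null}
Let $H$ be a big class on a projective manifold. A prime divisor is null if and only if it lies in the augmented base locus $\mathbf B_+(H)$. An effective divisor $Z$ is null if and only if $\vol(H+tZ)=\vol(H)$ for all $t\ge0$.
\end{fact}

The first statement is \cite[Thm.~C and Sect.~4]{BFJ09}. The second follows from concavity of $\vol^{1/n}$, as the derivative at $t=0$ is $n\,Z\cdot\pos{n-1}$ by \cite[Thm.~A]{BFJ09}. In particular, exceptional divisors of resolutions are null, so that degrees of Weil divisors on $X$ are well-defined. Also, null divisors pull back to null divisors when $X$ is replaced by an alteration.

\begin{setting}\label{set:M}
Given an $H$-large open set $X^\circ\subseteq X_{\reg}$, we fix a resolution $M\to X$ and a null snc divisor $D=\sum D_i$ such that $U:=M\setminus D$ is an open subset of $X^\circ$. We also fix an effective $\bQ$-divisor $E$ supported in $D$ and an ample $\bQ$-divisor $A$ such that $H-E-2A$ is ample.
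\end{setting}

To obtain these data, take a resolution on which the complement of $X^\circ$ is a divisor. Then resolve the base ideal of a large multiple of a $\bQ$-divisor $H'$ such that $H-H'$ is small and ample, and let $D$ be the preimage of $\mathbf B_+(H)$. Note that $D$ contains every null prime divisor of $M$.

\begin{lem}[Good approximations]\label{lem:good}
In Setting~\ref{set:M}, any finite subset of $\mathcal N(H)$ is dominated by a class $L\in\mathcal N(H)$ of the following kind, which we call \emph{good}. It is an ample $\bQ$-class on a resolution $M'\to M$ that is isomorphic over $U$, the divisor $D':=M'\setminus U$ is snc, and
\[
L\equiv A+A'+E',
\]
where $A'\ge A$ is a nef $\bQ$-class and $E'$ is an effective $\bQ$-divisor supported in $D'$.
\end{lem}

\begin{proof}
Let $L_j$ be the given classes. Choose a $\bQ$-divisor $H'$ on $M$ such that $H-H'$ and $H'-E-2A$ are ample and all $H'-L_j$ are big. For $m$ large and divisible, resolve the base ideal of $|mH'|$ and write $mL_0$ for the moving part. The fixed part is at most $mE$. On a higher model, $H'$ is the sum of an effective $\bQ$-divisor and an ample $\bQ$-divisor that dominates $L_j$, so that $L_0\ge L_j$. Let $L$ be the sum of $L_0$ and a small ample $\bQ$-class.
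\end{proof}

A divisor class is \emph{movable} if it lies in the closed cone spanned by linear systems without fixed components.

\begin{lem}[Degrees of movable classes]\label{lem:mov}
Let $M$ be a projective manifold, $H$ a big class and $A$ an ample class with $H-A$ big. If $\beta$ is movable and $A\le L\in\mathcal N(H)$, then $\beta\cdot L^{n-1}\ge\beta\cdot A^{n-1}$. In particular, $\beta\cdot\pos{n-1}>0$ unless $\beta\equiv0$. A numerically trivial divisor whose negative part is null is zero.
\end{lem}

\begin{proof}
We may assume that $\beta$ is a linear system without fixed components. If $\beta'$ is its free part on a resolution, then
\[
\beta\cdot L^{n-1}\ge\beta'\cdot L^{n-1}\ge\beta'\cdot A^{n-1}=\beta\cdot A^{n-1}.
\]
For the last claim, note that two numerically equivalent effective divisors without common components have movable class.
\end{proof}

\subsection{Numerically flat bundles}

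A vector bundle is \emph{numerically flat} if it and its dual are nef.

\begin{fact}\label{fact:flat}
Let $M$ be a projective manifold.
\begin{enumerate}
\item If a reflexive sheaf $\sV$ of rank $r$ is semistable for an ample divisor $A$ and $\Delta(\sV)\cdot A^{n-2}=0$, then $\sV$ is locally free and $\End\sV$ is numerically flat. The latter means that the $\bQ$-twists of $\sV$ and $\sV^*$ with vanishing first Chern class are nef, \cite[Thm.~IV.4.1]{Nak04}. Such a bundle and its exterior powers are semistable for every movable curve class.
\item Numerically flat bundles carry canonical flat holomorphic connections. These are compatible with tensor operations and pull-back, and all morphisms between numerically flat bundles are parallel; see \cite[Thm.~1.18]{DPS94} and \cite[Cor.~3.10 and the subsequent remarks]{Sim92}.
\end{enumerate}
\end{fact}

\section{Parabolic extensions}\label{sec:par}

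Throughout this section, $\sF$ is a reflexive sheaf of rank $r$ on $X$, and we work in Setting~\ref{set:M} with $\sF|_U$ locally free. Let $\mathcal C$ be the set of nef $\bQ$-classes $L$ on resolutions of $X$ with $A\le L\le H$. All $n$-fold products of classes in $\mathcal C$ lie between $A^n$ and a fixed constant. The letter $C$ denotes constants that depend only on $r$, $A$ and $H$, and not on any resolution or cover.

\subsection{Instability and energy}

For a torsion free sheaf $\sV$ of rank $r$ on an alteration and a movable curve class $\alpha$, set
\[
g(\sV;\alpha):=\mu_{\max,\alpha}(\sV)-\mu_\alpha(\sV).
\]
Fix an integer $K\ge1+r^4/A^n$. If $\Theta$ is a product of $n-2$ classes in $\mathcal C$ and $L\in\mathcal C$, define the \emph{energy}
\[
e(\sV;\Theta,L):=\Delta(\sV)\cdot\Theta+K\cdot g(\sV;\Theta L)^2 .
\]
The following is a uniform version of standard estimates; compare \cite{Lan04}.

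\begin{lem}[Basic estimates]\label{lem:est}
We have
\begin{equation}\label{eq:bog}
\Delta(\sV)\cdot\Theta\ge-r^4\,\frac{g(\sV;\Theta L)^2}{L^2\cdot\Theta},
\end{equation}
and hence $e(\sV;\Theta,L)\ge g(\sV;\Theta L)^2$. For every $L'\in\mathcal C$,
\begin{equation}\label{eq:wall}
g(\sV;\Theta L')^2\le C\cdot e(\sV;\Theta,L).
\end{equation}
Inequality~\eqref{eq:bog} holds on any projective manifold, for any nef $\bQ$-classes with $L^2\cdot\Theta>0$. It remains true if $g$ is replaced by $\mu-\mu_{\min}$.
\end{lem}

\begin{proof}
Write $g(L):=g(\sV;\Theta L)$. Let $\sV_1,\sV_2,\dots$ be the Harder-Narasimhan factors for $\Theta L$, of ranks $r_j$, and set $\xi_j:=c_1(\sV_j)/r_j-c_1(\sV)/r$. Then
\[
\Delta(\sV)/r=\sum\Delta(\sV_j)/r_j-\sum r_j\xi_j^2 .
\]
Bogomolov's inequality for nef polarisations, \cite[Thm.~3.2]{Lan04}, says that $\Delta(\sV_j)\cdot\Theta\ge0$. By the Hodge index theorem, $\|\xi\|^2:=-\xi^2\cdot\Theta$ is positive semidefinite on the orthogonal complement of $L$. Denoting the projection to this complement by $\perp$, we obtain
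\[
\sum r_j\|\xi_j^\perp\|^2\le\frac{\Delta(\sV)\cdot\Theta}{r}+\sum r_j\frac{(\xi_j\cdot\Theta L)^2}{L^2\cdot\Theta}.
\]
Since $|\xi_j\cdot\Theta L|$ is bounded by $r\,g(L)$ and by $r(\mu-\mu_{\min})$, this gives both forms of \eqref{eq:bog}.

Set $\delta:=\max\{0,\Delta(\sV)\cdot\Theta\}^{1/2}$. The same inequality and Cauchy-Schwarz give $|\xi_1\cdot\Theta L''|\le C_1(g(L)+\delta)$ for all $L''\in\mathcal C$, with $C_1$ uniform. Fix an integer $m\ge4C_1$ and set $L_i:=L+\frac im(L'-L)$. Applying this bound to the filtration for $\Theta L_i$, we find
\[
g(L_{i-1})\ge\xi_1\cdot\Theta L_{i-1}\ge g(L_i)-\tfrac12\bigl(g(L_i)+\delta\bigr).
\]
Thus $g(L_i)\le2g(L_{i-1})+\delta$, and $g(L')\le2^m(g(L)+\delta)$. This implies \eqref{eq:wall}.
\end{proof}

\begin{lem}[Instability in the limit]\label{lem:limit}
Let $\sV$ be a model of $\sF$. Then $\sF$ is $H$-semistable if and only if $g(\sV;L^{n-1})$ tends to zero along $\mathcal N(H)$.
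\end{lem}

\begin{proof}
Choose a resolution $M_0$ of $X$ and a null divisor $Z$ such that $\sF$ has a locally free extension $\sF_0$ from $M_0\setminus Z$ to $M_0$, and such that $\sF_0(-Z)\subseteq\sV\subseteq\sF_0(Z)$ on a common alteration. The values of $g$ for $\sV$ and $\sF_0$ differ by at most $2Z\cdot L^{n-1}$, which tends to zero. We may therefore replace $\sV$ by $\sF_0$.

Choose $A_0$ ample on $M_0$ with $H-A_0$ big, and $c$ such that $\sF_0(cA_0)$ is globally generated. Suppose that a saturated subsheaf $\sW\subset\sF_0$ destabilises for some $L\ge A_0$ in $\mathcal N(H)$. The class $\beta:=c_1\bigl((\sF_0/\sW)(cA_0)\bigr)$ is movable, and $\beta\cdot L^{n-1}$ is bounded independently of $\sW$ and $L$. By Lemma~\ref{lem:mov}, so is $\beta\cdot A_0^{n-1}$. Only finitely many numerical classes $c_1(\sW)$ thus occur, and we can pass to the limit.
\end{proof}

\subsection{Parabolic extensions}

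A \emph{Kawamata cover of order $m$} is a finite Galois alteration $\pi:\widehat M\to M$ such that $\pi^*D_i=m\widehat D_i$, with $\sum\widehat D_i$ snc and each $\widehat D_i$ smooth. Such covers exist for all $m$, \cite[Thm.~1-1-1]{KMM87}. A \emph{parabolic extension of $\sF$ on $(M,D)$} is a Galois-invariant reflexive extension of $\pi^*(\sF|_U)$ to a Kawamata cover. We recall the usual description by weights, \cite{Bis97}.

\begin{construction}\label{cons:weights}
Choose a reflexive extension $\sV_0$ of $\sF|_U$ to $M$, and a complete flag in the generic fibre of each $\sV_0|_{D_i}$. Let $W$ be the polytope of weights $w=(w_{ik})$ with $0\le w_{i1}\le\dots\le w_{ir}\le1$. If $mw$ is integral, we obtain a parabolic extension $\sV_w$ on any Kawamata cover of order $m$. At the generic points of $\widehat D_i=\{y=0\}$ it is spanned by the $y^{mw_{ik}}e_k$, where $e_1,\dots,e_r$ is a local basis of $\sV_0$ adapted to the flag.

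Every parabolic extension arises in this way. Indeed, on any Galois alteration, diagonalising the inertia group shows that an invariant lattice over the generic point of $D_i$ has a basis $y^{a_k}e_k$, where the $e_k$ are rational sections of $\sF$. Comparison on a common cover shows that the energy of $\sV_w$, for classes on $M$, does not depend on the Kawamata cover.
\end{construction}

\begin{lem}[Removing exceptional divisors]\label{lem:push}
Let $\sV$ be a Galois-invariant reflexive sheaf on a Galois alteration of $M$ that agrees with the pull-back of $\sF$ over a big open subset of $U$. Let $L\in\mathcal C$ be ample on $M$. Then there is a parabolic extension $\sV'$ on $(M,D)$ with $e(\sV';L^{n-2},L)\le e(\sV;L^{n-2},L)$. The same holds for the pairs $(M',D')$ of Lemma~\ref{lem:good}.
\end{lem}

\begin{proof}
Define $\sV'$ by the lattices of $\sV$ over the generic points of $D$. On a common alteration, the two sheaves differ only along divisors whose images in $M$ have codimension at least two. They therefore have the same value of $g$.

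To compare discriminants, let $S$ be the preimage of a general complete intersection surface for a multiple of $L$. Let $h:S\to S_0$ be the Stein factorisation of its map to the Kawamata cover. Both sheaves are locally free on $S$, they agree away from the $h$-exceptional curves, and $\sV'|_S$ is pulled back from $S_0$. Set $\sW:=(\End\sV|_S)^{\otimes k}$ and write $\sW':=(\End\sV'|_S)^{\otimes k}=h^*\sW_0$. Then $h_*\sW$ is a subsheaf of $\sW_0$ of finite colength, so that
\[
\chi(\sW)\le\chi(h_*\sW)\le\chi(\sW_0)=\chi(\sW')+r^{2k}\cdot\operatorname{length}R^1h_*\sO_S .
\]
By Riemann-Roch, $r^{-2k}\chi(\sW)=\chi(\sO_S)-k\,r^{-2}\deg\Delta(\sV|_S)$, and likewise for $\sW'$. Letting $k\to\infty$ gives $\Delta(\sV')\cdot L^{n-2}\le\Delta(\sV)\cdot L^{n-2}$.
\end{proof}

\begin{lem}[Discreteness]\label{lem:discrete}
If there are parabolic extensions on $(M,D)$ whose energy $e(\,\cdot\,;A^{n-2},A)$ is arbitrarily small, then there is one of energy zero.
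\end{lem}

\begin{proof}
Fix a very ample multiple of $A$. Given $\sV_0$ and flags as in Construction~\ref{cons:weights}, let $S$ be a general complete intersection surface and set $C_i:=D_i\cap S$. Let $d_{ik}\in\bZ$ be the degrees of the graded pieces of the flag on $C_i$. For $p\in C_i\cap C_j$, let the permutation $\sigma_p$ be the relative position of the two flags at $p$. We have $c_1(\sV_w)=c_1(\sV_0)-\sum w_{ik}D_i$ and
\[
\ch_2(\sV_w)\cdot S=\ch_2(\sV_0)\cdot S-\sum_{i,k}w_{ik}d_{ik}+\frac12\sum_{i,k}w_{ik}^2C_i^2+\sum_{i<j}\sum_{p,k}w_{ik}w_{j\sigma_p(k)} .
\]
This is the standard formula for parabolic Chern numbers, \cite[Sect.~3.1]{Moc06}. It shows that $\Delta(\sV_w)\cdot A^{n-2}$ is a polynomial of degree at most two in $w$. As $\sV_0$ and the flags vary, its coefficients have bounded denominators and its quadratic part stays in a finite set.

The maximal destabilising subsheaf of $\sV_w$ is Galois-invariant, and so is induced by a saturated subsheaf $\sW\subseteq\sV_0$. The subsheaf induced by any such $\sW$ has first Chern class $c_1(\sW)-\sum_i\sum_{k\in I_i}w_{ik}D_i$, where $I_i$ is the set of jumps of the flag on $\sW|_{D_i}$. Hence $g(w):=g(\sV_w;A^{n-1})$ is a non-negative maximum of affine functions with bounded denominators, whose linear parts lie in a finite set. We need only consider those $\sV_0$ and flags for which $g(w)\le1$ somewhere. Then only finitely many functions $g$ occur.

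Subdivide $W$ into the domains of linearity of $g$. These come from a finite set of rational polytopes. On each of them, the energy is a polynomial of degree at most two with bounded denominators, whose quadratic part lies in a finite set. Among the points where this polynomial is minimal, choose one that lies in a face of smallest dimension. The Hessian is positive definite along that face, for otherwise we could move along a null direction to a smaller face. The point is thus the unique critical point on the affine span of the face. By Cramer's rule it is rational, with bounded denominators. The minima are therefore attained by parabolic extensions and form a discrete set of non-negative numbers. Their infimum is zero, so one of them is zero.
\end{proof}

\subsection{Exchanging one factor of the polarisation}

The next statement is the core of the argument. Its point is that $C$ does not depend on $L$.

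\begin{prop}[Exchange]\label{prop:exchange}
Let $L\equiv A+A'+E'$ be a good class on $(M',D')$ and let $\Gamma:=A^jL^{n-3-j}$, where $0\le j\le n-3$. Let $\eta>0$. If some parabolic extension on $(M',D')$ has energy $e(\,\cdot\,;\Gamma L,L)\le\eta^2$, then some parabolic extension on $(M',D')$ has energy $e(\,\cdot\,;\Gamma A,L)\le C\eta^2$.
\end{prop}

\begin{proof}
Write $\Theta:=\Gamma L$ and $v_i:=D'_i\cdot\Theta L$. Realise the given extension on a Kawamata cover of large order $m$. On this fixed cover, the energies $e(\,\cdot\,;\Theta,L)$ of parabolic extensions are non-negative rational numbers with bounded denominators. Let $\sV$ minimise the energy. Then $\Delta(\sV)\cdot\Theta\le\eta^2$ and $g(\sV;\Theta L)\le\eta$. We claim that, if $m$ was chosen large enough,
\begin{equation}\label{eq:boundary}
\Delta(\sV)\cdot\Gamma\cdot D'_i\ge-C\eta^2v_i\qquad\text{for all }i.
\end{equation}

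If $v_i=0$, then $\Gamma\cdot D_i'\equiv0$ because $L$ is ample, and there is nothing to show. Assume that $v_i>0$. As $\sV$ is reflexive, $\sV|_{\widehat D_i}$ is torsion free, and its Chern classes are the restrictions of those of $\sV$. Let $\iota$ be the value of $\mu-\mu_{\min}$ for this restriction, with respect to $\Theta$. Here each component of $\widehat D_i$ is viewed as an alteration of $D_i'$; the Galois group permutes them transitively.

Suppose that $\iota>0$. Let $\sQ$ be the last Harder-Narasimhan quotient on $\widehat D_i$, of rank $\rho$, and let $\sV'$ be the kernel of $\sV\to\sQ$. This sheaf is reflexive and Galois-invariant. Grothendieck-Riemann-Roch gives
\[
\Delta(\sV')\cdot\Theta=\Delta(\sV)\cdot\Theta-\frac{2r\rho\,\iota}{m}-\frac{\rho(r-\rho)}{m^2}(D_i')^2\cdot\Theta .
\]
Since $\sV'\subset\sV$ and $c_1(\sV')=c_1(\sV)-\frac\rho mD'_i$, we also have $g(\sV';\Theta L)\le g(\sV;\Theta L)+v_i/m$. Minimality of the energy of $\sV$ now yields
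\[
2\iota\le2K\eta v_i+\frac{Kv_i^2+r^2\,|(D'_i)^2\cdot\Theta|}{m}.
\]
The last numerator does not depend on $m$. So $\iota\le2K\eta v_i$ for large $m$, and this bound is trivial if $\iota=0$. Inequality~\eqref{eq:bog}, applied on $\widehat D_i$, gives $\Delta(\sV)\cdot\Gamma\cdot D'_i\ge-r^4\iota^2/v_i$. This proves \eqref{eq:boundary}.

Since $E'\cdot\Theta L\le L^2\cdot\Theta\le C$, summing over the components of $E'$ shows that $\Delta(\sV)\cdot\Gamma E'\ge-C\eta^2$. The classes $A$ and $A'$ belong to $\mathcal C$, so \eqref{eq:wall} gives
\[
g(\sV;\Gamma AL)\le C\eta\quad\text{and}\quad g(\sV;\Gamma A'L)\le C\eta .
\]
By \eqref{eq:bog}, the second bound implies $\Delta(\sV)\cdot\Gamma A'\ge-C\eta^2$. Hence
\[
\Delta(\sV)\cdot\Gamma A=\Delta(\sV)\cdot\Gamma\,(L-A'-E')\le C\eta^2 .
\]
Together with the first bound, this is the assertion.
\end{proof}

\section{Flat bundles along null divisors}

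In this section, $M$ is any projective manifold with a big class $H$, and $D=\sum D_i$ is any null snc divisor, with complement $U$. Let $\sV$ be a numerically flat bundle on $M$.

\begin{lem}[Sections have no poles]\label{lem:nopoles}
Every algebraic section of $\sV|_U$ extends to $M$. Moreover, $H^0\bigl(M,\sV(*D)/\sV\bigr)=0$.
\end{lem}

\begin{proof}
After blowing up, a non-zero section generates a subbundle $\sO(Z)\subseteq\sV$, where $Z$ is its divisor of zeros and poles. The negative part of $Z$ is null, so that $-Z\cdot\pos{n-1}\le0$. As $-Z$ is nef, Lemma~\ref{lem:mov} shows first that $Z\equiv0$ and then that $Z=0$.

Given a section $f$ of $\sV(*D)/\sV$, consider the sheaf of pairs $(v,h)\in\sV(*D)\oplus\sO_M$ with $v\equiv hf$ modulo $\sV$. It is an extension of $\sO_M$ by $\sV$, and hence numerically flat. Its section $(0,1)$ extends from $U$ to $M$, which means that $f=0$.
\end{proof}

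\begin{prop}[Flat connections are logarithmic]\label{prop:log}
Every flat algebraic connection $\nabla'$ on $\sV|_U$ has at most logarithmic poles along $D$, as a connection on $\sV$.
\end{prop}

\begin{proof}
The claim can be checked at the generic points of $D$. We are therefore free to blow up $M$, adding the exceptional divisors to $D$, and to pass to Kawamata covers.

\smallskip\noindent\emph{Step 1: $\nabla'$ has regular singularities.} By the theorem of Kedlaya and Mochizuki, \cite{Ked11} and \cite[Thm.~16.2.1]{Moc11}, we may assume after blowing up that $\nabla'$ has a good formal structure at every $x\in D$. This means the following. After completing at $x$ and extracting $m$-th roots of the local equations of the $D_i$, the meromorphic connection is a direct sum of regular connections, of ranks $r_j$, twisted by forms $d\varphi_j$. Each $\varphi_j$ and each $\varphi_j-\varphi_l$ either has no pole, or is a unit divided by a monomial. In particular, the polar divisors of the $\varphi_j$ are totally ordered.

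Let $Z$ be the effective $\bQ$-divisor whose coefficient at $D_i$ is the largest pole order of an exponent $\varphi_j$ in the Levelt-Turrittin decomposition at the generic point of $D_i$. By uniqueness of these exponents, $Z$ agrees near $x$ with the largest of the polar divisors above. Take $m$ divisible enough to work at all points. If $D_i\subseteq\Supp Z$, then the leading terms of
\[
\sum\nolimits_jr_j\varphi_j^{km},\qquad k=1,\dots,\rank\sV,
\]
are well-defined rational sections of $\sO_M(kmZ)|_{D_i}$. The decomposition at $x$ shows that they are regular at $x$. Their values at $x$ are the first $\rank\sV$ power sums of $\rank\sV$ complex numbers, not all zero. The sections thus have no common zero. It follows that $Z$ is nef, and then $Z=0$ by Lemma~\ref{lem:mov}.

\smallskip\noindent\emph{Step 2: a logarithmic extension with $c_1=\ch_2=0$.} Choose a $\bQ$-linear decomposition $\bC=\bQ\oplus J$. On a suitable Kawamata cover, all eigenvalues of the local monodromies lie in $\exp(2\pi iJ)$. By \cite[Prop.~II.5.4]{Del70} and Step~1, there is then a locally free algebraic extension $\sV'$ of $\sV|_U$ on which $\nabla'$ is logarithmic, such that all eigenvalues of the residues $\Res_i$ lie in $J$.

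Up to sign, the Atiyah class of $\sV'$ is the sum of the Gysin images of the $\Res_i$, \cite[App.~B]{EV86}. Let $\sW_{i,a}\subseteq\sV'|_{D_i}$ be the generalised eigenbundle of $\Res_i$ for the eigenvalue $a$. Take the trace of the Atiyah class, and the trace of its restriction to $D_i$ against the projector onto $\sW_{i,a}$. Since the residues commute, this expresses $c_1(\sV')$ and $c_1(\sW_{i,a})$ as linear combinations of divisor classes with coefficients in $J$. Being rational, these Chern classes vanish. By the projection formula, and because nilpotent parts do not contribute to the trace, $\ch_2(\sV')$ is a multiple of $\sum_{i,a}a\cdot(D_i\hookrightarrow M)_*\,c_1(\sW_{i,a})$. It therefore vanishes as well.

\smallskip\noindent\emph{Step 3: $\sV'=\sV$.} Apply Section~\ref{sec:par} with $X:=M$ and $\sF:=\sV$. The bundle $\sV'$ is a model of $\sV$, so that $g(\sV';L^{n-1})\to0$ by Lemma~\ref{lem:limit}. Since $\Delta(\sV')=0$, applying \eqref{eq:wall} $n-1$ times gives $g(\sV';A^{n-1})\le C\,g(\sV';L^{n-1})$ for every good $L$. Thus $\sV'$ is $A$-semistable, and numerically flat by Fact~\ref{fact:flat}. By Lemma~\ref{lem:nopoles}, the isomorphism $\sV|_U\cong\sV'|_U$ and its inverse extend to $M$.
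\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref*{thm:flat} (``Criterion for projective flatness'')}

We use the notation of Section~\ref{sec:par}. Lemma~\ref{lem:limit} and \eqref{eq:bog} show that $\Delta(\sV)\cdot\pos{n-2}\ge0$ for every model $\sV$.

Assume that $\Delta_H(\sF)=0$ and let $\eta>0$. Choose a model $\sV$ with $\Delta(\sV)\cdot\pos{n-2}<\eta^2$. By Lemmas~\ref{lem:good} and \ref{lem:limit}, there is a good class $L$ on some $(M',D')$ with $e(\sV;L^{n-2},L)\le\eta^2$. Lemma~\ref{lem:push} gives a parabolic extension on $(M',D')$ with the same bound. Applying Proposition~\ref{prop:exchange} $n-2$ times and then \eqref{eq:wall}, we find one with $e(\,\cdot\,;A^{n-2},A)\le C\eta^2$. A second application of Lemma~\ref{lem:push} gives such an extension on $(M,D)$.

As $\eta$ was arbitrary, Lemma~\ref{lem:discrete} provides a parabolic extension $\widehat\sV$ of energy zero on a Kawamata cover $\widehat M\to M$. It is $A$-semistable and satisfies $\Delta(\widehat\sV)\cdot A^{n-2}=0$. By Fact~\ref{fact:flat}, the bundle $\End\widehat\sV$ is numerically flat, and its canonical connection is Galois-invariant and respects the algebra structure. Invariant regular $1$-forms descend to $U$, and hence so does the connection. Thus $\End\sF|_U$ is a flat bundle of matrix algebras, and $\sF|_U$ is projectively flat.

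It remains to construct $\sV$. Since the local system extends over $\widehat M$, its local monodromy groups at the points of $D$ are finite. By Selberg's lemma, there is a finite étale Galois cover $U_1\to U$ on which the monodromy group is torsion free. Let $M_1\to M$ be a smooth projective compactification of $U_1$. The local monodromies on $M_1$ are trivial, so the pull-back of $\End\sF|_U$ extends to a flat bundle of matrix algebras $\sA$ on $M_1$. On a common alteration of $M_1$ and $\widehat M$, it agrees with $\End\widehat\sV$. It is therefore numerically flat, and its identification with $\End\sF$ over $U_1$ is algebraic.

Take any torsion free extension of the pull-back of $\sF|_U$ to $M_1$, and let $\sV$ be the reflexive hull of the $\sA$-module it generates. Locally in the analytic topology, $\sV$ is a module over the algebra of $r\times r$ matrices, and hence a sum of $r$ copies of a reflexive sheaf of rank one. So $\sV$ is locally free, and $\End\sV=\sA$. \qed

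\subsection{Proof of Theorem~\ref*{thm:main} (``Uniformisation for big classes'')}\label{ssec:pfmain}

For a torus bundle $a:P\to B$, we write $a_*\sO_P=\bigoplus_{u\in\bZ^k}\sM_u$. The line bundles $a^*\sM_u$ have tautological trivialisations. Every line bundle on $P$ is pulled back from $B$, because $P$ is open in a vector bundle over $B$. The tangent bundle $\sT_P$ is the pull-back of the Atiyah bundle $\At(P)$, which is an extension of trivial bundles on $B$.

\subsection*{Direction \ref{il:b} $\Rightarrow$ \ref{il:a}}

Let $U\to X^\circ$ be the cover and $G$ its group. Choose a $G$-equivariant smooth projective compactification of $U$ that maps to $X$, and to $\bP^n$ or $B$. In the first case, $G$ acts biregularly on $\bP^n$, since it acts on a big open subset. We let $\sV$ be the pull-back of $\sE_{\bP^n}\cong\sO(1)^{\oplus n+1}$. In the second case $K_P$ is trivial, and we let $\sV$ be the pull-back of $\sO_B\oplus\At(P)$. This extension of $\sE_U$ is $G$-invariant, because numerically flat extensions are unique by Lemma~\ref{lem:nopoles}.

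In both cases, $\sV$ is a model of $\sE_X$ with $\Delta(\sV)=0$ that is semistable for all nef polarisations. Lemma~\ref{lem:limit} and the inequality in Theorem~\ref{thm:flat} give \ref{il:a}.

\subsection*{Direction \ref{il:a} $\Rightarrow$ \ref{il:b}}

Theorem~\ref{thm:flat} provides an étale Galois cover $U\to X^\circ$, a smooth projective compactification $M$ of $U$, and a locally free extension $\sV$ of $\sE_U$ with $\End\sV$ numerically flat. Blowing up, we may assume that $M$ maps to $X$ and that $D:=M\setminus U$ is snc. It is null by Fact~\ref{fact:null}.

After further blow-ups over $D$ and a twist by a divisor supported in $D$, the inclusion $\sO_U\to\sE_U$ extends to a nowhere vanishing section $s$ of $\sV$. Set $\lambda:=c_1(\sV)/(n+1)$. The twist of $\sV^*$ by $\lambda$ is nef, and $\sV^*$ surjects onto $\sO_M$. Hence $\lambda$ is nef. We distinguish two cases.

\subsubsection*{Case 1: $\lambda\not\equiv0$}

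By Lemma~\ref{lem:mov}, the bundles $\bigwedge^p\sV^*$ are $H$-semistable of negative slope for $1\le p\le n$. As $D$ is null, they have no algebraic sections over $U$. They contain $\Omega^p_U$, so $\chi(M,\sO_M)=1$. The same argument applies to every connected finite étale cover of $M$, which must therefore be trivial. By Malcev's theorem, the flat algebra $\End\sV$ has trivial monodromy. Thus $\sV\cong\sL^{\oplus n+1}$ for a line bundle $\sL$, and $s=(s_0,\dots,s_n)$ defines a morphism $f:M\to\bP^n$.

On $U$ we have $\sL^{\otimes n+1}\cong\sO(-K_U)$. This identifies $\sE_U$ with the sheaf $\At(\sL)|_U$ of differential operators of order at most one on $\sL$, compatibly with the maps to $\sT_U$.

We claim that the $s_i$ are linearly independent. If not, we may assume that $s_n=0$. Then $\sT_U=\sT_1\oplus\sL|_U$, and the second summand lifts to $\sE_U$. As in \cite{Bea00}, the formula $\nabla_v\ell:=\operatorname{pr}_\sL[v,\ell]$ defines a partial connection on $\sL|_U$ along $\sT_1$, so that the first summand lifts as well. The canonical extension then splits over $U$. This is impossible, since $\sV^*|_U$ has no sections.

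Now consider the map
\[
\At(\sL)\to\sL^{\oplus n+1},\qquad\delta\mapsto(\delta s_0,\dots,\delta s_n).
\]
It sends $1$ to $s$ and induces $df$ on the quotients. Over $U$, it is an endomorphism of $\sL^{\oplus n+1}$, and hence a constant matrix by Lemma~\ref{lem:nopoles}. It multiplies $s$ by a non-zero constant. By the claim, it is a non-zero scalar. So $f$ is étale on $U$.

The ramification divisor of $f$ is thus supported in $D$, and Lemma~\ref{lem:nopoles} gives $h^0(M,\omega_M\otimes\sL^{\otimes n+1})=1$. On the other hand, $(f_*\omega_M)(n+1)$ is $0$-regular by Grauert-Riemenschneider and Kawamata-Viehweg vanishing. It is therefore globally generated, of rank $\deg f$. We conclude that $f$ is birational and embeds $U$ into $\bP^n$. A hypersurface in $\bP^n\setminus U$ would pull back to a non-zero, nef null divisor, contradicting Lemma~\ref{lem:mov}. So $U$ is big in $\bP^n$.

\subsubsection*{Case 2: $\lambda\equiv0$}

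Here $\sT:=\sV/\sO_M$ is a numerically flat extension of $\sT_U$. Let $\nabla$ be its canonical connection. View the identity of $\sT_U$ as a $\sT$-valued rational $1$-form $\theta$ on $M$.

\smallskip\noindent\emph{Step 1: $\theta$ is logarithmic.} The torsion of $\nabla|_U$ is a section of $\bigwedge^2\sT^*\otimes\sT$ over $U$. It extends to $M$ by Lemma~\ref{lem:nopoles}, and is parallel by Fact~\ref{fact:flat}. Local parallel vector fields are therefore closed under the Lie bracket. This makes $\sT$ a flat bundle of Lie algebras, in which
\[
\nabla\theta+\tfrac12[\theta,\theta]=0 .
\]
It follows that $\nabla+\ad\theta$ is flat, and Proposition~\ref{prop:log} shows that $\ad\theta$ is logarithmic. Since $\ad$ has constant rank, $\theta$ is logarithmic modulo the centre. Hence $[\theta,\theta]$ and $\nabla\theta$ are logarithmic.

The inclusion $\Omega_M^\bullet(\log D)\otimes\sT\subseteq\Omega_M^\bullet(*D)\otimes\sT$ of analytic de Rham complexes is a quasi-isomorphism, \cite[Prop.~II.3.13]{Del70}. The quotient complex is thus exact, and $\theta$ is a closed element of degree one in it. So $\theta$ is congruent to $\nabla f$ for a unique global section $f$ of $\sT(*D)/\sT$. By Lemma~\ref{lem:nopoles}, we have $f=0$.

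\smallskip\noindent\emph{Step 2: passage to a minimal model.} Step~1 gives a morphism $\theta:\sT_M(-\log D)\to\sT$. Its determinant vanishes along an effective divisor $R\equiv K_M+D$ supported in $D$. The positive part of the divisorial Zariski decomposition of $R$ is movable and null, and hence zero. So $K_M+D$ has numerical dimension zero.

By Gongyo's theorem \cite{Gon11}, the minimal model program with scaling for $(M,D)$ terminates with a $\bQ$-factorial dlt minimal model $(M_0,D_0)$. All steps are isomorphic on $M\setminus\Supp R$. The image of $R$ is effective and numerically trivial, so $R$ is contracted. Thus $M\setminus\Supp R$ is a big open subset of $M_0$.

Since $M_0$ is klt, we have $\pi_1(M)\cong\pi_1(M_0)$, \cite[Thm.~1.1]{Tak03}. The monodromy of $\nabla$ therefore defines a bundle on $M_0$, which is numerically flat because it agrees with $\sT$ on a common resolution. It equals $\sT_{M_0}(-\log D_0)$ on a big open set, and hence everywhere. By \cite{Ber21}, a reduced dlt pair with locally free logarithmic tangent sheaf is snc.

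Druel and Lo Bianco describe the projective snc pairs with numerically flat logarithmic tangent bundle in \cite[Cor.~1.7]{DLB22}. They are analytically locally trivial bundles of smooth toric pairs over finite étale quotients of Abelian varieties. The automorphism group of a projective toric pair is a finite extension of its torus. After a finite étale base change, $M_0\setminus D_0$ thus becomes a torus bundle $a:P\to B$, which is algebraic by GAGA. Replacing $U$ by its preimage, we may assume that $U\subseteq P$.

\smallskip\noindent\emph{Step 3: $U$ is big in $P$.} Suppose that $P\setminus U$ contains a prime divisor $Z$, and write $\sO_P(Z)=a^*\sL$. The equation of $Z$ is a finite sum of non-zero sections $s_u\in H^0(B,\sL\otimes\sM_u)$. The line bundles $\sL\otimes\sM_u$ that occur are nef, because $B$ is Abelian. Choose a smooth projective compactification of $P$ that dominates $M$, on which both $a$ and the tautological quotient
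\[
\bigoplus\nolimits_ua^*(\sL\otimes\sM_u)\twoheadrightarrow a^*\sL
\]
extend. The extended quotient line bundle is nef. The image of $(s_u)_u$ is a section whose divisor contains $Z$ and misses $U$. This is a non-zero, nef null divisor, contradicting Lemma~\ref{lem:mov}.

Finally, replace $U\to X^\circ$ by its Galois closure. By purity of the branch locus, this is a big open subset of a connected finite étale cover of $P$. The action of $(\bC^*)^k$ lifts to a free action of a covering torus, with quotient an étale cover of $B$. The cover is therefore again a torus bundle. \qed

\subsection{Proof of Corollary~\ref*{cor:model} (``Uniformisation of the ample model'')}

Write $X^\circ=U/G$, with $U$ big in $P$, as in Theorem~\ref{thm:main}. Suppose first that $P$ is a torus bundle, and let $\omega$ be its invariant volume form. Regular functions on $U$ are constant by Lemma~\ref{lem:nopoles}. Some power $\omega^{\otimes m}$ therefore descends to a generator $\sigma$ of $\sO(mK_X)$ over $X^\circ$. In particular, $K_X\cdot\pos{n-1}=0$, and we are in the case where $X$ is klt and $-K_X$ is nef. Lemma~\ref{lem:mov}, applied on a resolution, gives $K_X\equiv0$ and then $\operatorname{div}\sigma=0$. As $X$ is klt, the measure $|\sigma|^{2/m}$ has finite mass. So $P$ has finite volume, which forces $k=0$.

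Thus $P$ is $\bP^n$ or Abelian. The action of $G$ extends to $P$, and $X\dashrightarrow Y:=P/G$ is a birational contraction. The divisor $H_Y:=q_*p^*H$ is big, and big divisors on $Y$ are ample. Write $p^*H=q^*H_Y+Z-Z'$, with $Z$ and $Z'$ effective and without common components. Both are $q$-exceptional, and hence null. Fact~\ref{fact:null} gives
\[
\vol(q^*H_Y+Z-Z')=\vol(q^*H_Y+Z).
\]
By \cite[Thm.~A]{FKL16}, this equality implies that $Z'$ is bounded by the negative part $Z$ of the divisorial Zariski decomposition of $q^*H_Y+Z$. Hence $Z'=0$. \qed

\subsection{Proof of Corollary~\ref*{cor:ample} (``Ample classes'')}\label{ssec:pfample}

If $P$ is $\bP^n$ or Abelian, the preceding paragraph shows that $P/G$ is the ample model of $H$, which is $X$. Suppose then that $P$ is a torus bundle with $k>0$. Let $Y\to X$ be the normalisation of $X$ in $U$. This cover is quasi-étale, so it suffices to show that the non-klt locus of $Y$ has dimension at least $\frac{n-1}{2}$.

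The set $U$ is big both in $Y$ and in $P$. An ample line bundle on $Y$ thus corresponds to some $a^*\sL$, and
\[
Y=\Proj R,\qquad R=\bigoplus\nolimits_{m,u}R_{m,u},\qquad R_{m,u}=H^0(B,\sL^{\otimes m}\otimes\sM_u).
\]
By Kodaira's lemma, some $\sL^{\otimes m}\otimes\sM_u$ is ample. Replacing $(m,u)$ by a multiple, this bundle and those for the neighbouring lattice points of $u$ are very ample. Their sections embed $P$. So $P$ is an open subset of $Y$, equivariantly for the torus action.

No point $y\in Y\setminus P$ is klt. Otherwise the rational map $Y\dashrightarrow B$ would be regular at $y$, \cite[Cor.~1.7]{HM07}. The trivialisations of the $a^*\sM_u$ would then extend across $y$, by normality. The map $Y\dashrightarrow P$ would be regular at $y$, and $y$ would lie in $P$.

The points $u/m$ with $R_{m,u}\ne0$ are the rational points of a $k$-dimensional polytope $Q$. The classes $\lambda_u:=c_1(\sL)+c_1(\sM_u)$ are nef for $u\in Q$, and ample in the interior. Choose rational points $u_0$, $u_1$ in the relative interiors of two distinct facets. Then $\lambda_{u_0}+\lambda_{u_1}$ is ample on the Abelian variety $B$. One of the two effective $\bQ$-line bundles, say the first, therefore has Iitaka dimension at least $\frac{n-k}{2}$.

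Let $F$ be the facet through $u_0$. The quotient $\bigoplus_{u\in mF}R_{m,u}$ of $R$ defines a subvariety of $Y$ whose general orbits have dimension $k-1$. It is thus disjoint from $P$, and its dimension is at least
\[
\tfrac{n-k}{2}+k-1\ge\tfrac{n-1}2 .
\]
Optimality is shown in Example~\ref{ex:join}. \qed

\section{Examples}\label{sec:ex}

\subsection{Torus bundles that realise equality}

\begin{example}[Joins of Abelian varieties]\label{ex:join}
Embed two positive-dimensional Abelian varieties $B_1$, $B_2$ into disjoint linear subspaces of a projective space, and let $X$ be the normalisation of their join. It has dimension $n=\dim B_1+\dim B_2+1$. The part lying outside $B_1\cup B_2$ is a big open subset and a principal $\bC^*$-bundle over $B_1\times B_2$. So $K_X$ is trivial, and Theorem~\ref{thm:main} shows that $\sE_X$ is semistable with $\Delta_H(\sE_X)=0$ for every ample $H$.

By the argument in Section~\ref{ssec:pfample}, the non-klt locus of $X$ is exactly the preimage of $B_1\cup B_2$. In particular, $X$ is not a finite quotient of a manifold. Taking $\dim B_1=\lceil\frac{n-1}2\rceil$ and $\dim B_2=\lfloor\frac{n-1}2\rfloor$ shows that the bound in Corollary~\ref{cor:ample} is optimal. For other failures of the klt theory on $K$-trivial varieties with worse singularities, see \cite{BFPT24}.
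\end{example}

\begin{example}[Equality without Zariski decomposition]
We use the construction behind Nakayama's examples, \cite[Sect.~IV.2]{Nak04}. Let $B$ be the square of an elliptic curve, with an ample line bundle $\sL$. Choose numerically independent line bundles $\sM_1$, $\sM_2$ orthogonal to $\sL$. Let $a:X\to B$ be the bundle $\bP(\sO_B\oplus\sM_1\oplus\sM_2)$, let $D$ be the sum of its three coordinate divisors, and set $H:=a^*\sL+tD$ for an integer $t>0$. Then $X\setminus D$ is a torus bundle, and
\[
H^0(X,mH)=\bigoplus\nolimits_{u\in mt\Sigma\cap\bZ^2}H^0(B,\sL^{\otimes m}\otimes\sM_u),
\]
where $\Sigma$ is a triangle with the origin in its interior.

By the Hodge index theorem, the set $Q$ of those $u\in\bR^2$ for which $c_1(\sL)+c_1(\sM_u)$ is nef is bounded by an ellipse. Once $t\Sigma$ contains $Q$, the volume of $H$ is positive and independent of $t$. So $D$ is null, and both conditions of Theorem~\ref{thm:main} hold.

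The asymptotic order of vanishing of $H$ along the toric valuation with weight $w$ is $\min_{u\in Q}\langle u,w\rangle$ plus a piecewise linear function of $w$. It is not piecewise linear. Hence $H$ has no Zariski decomposition on any birational model of $X$.
\end{example}

\subsection{Necessity of bigness}

\begin{example}[Product of curves]
Let $X$ be the product of an elliptic curve and a curve of genus at least two, and let $H$ be the class of an elliptic fibre. The bundle $\sE_X$ is filtered by line bundles of $H$-degree zero, and is therefore $H$-semistable. Moreover, $c_1(X)^2=c_2(X)=0$. Since $X$ has Kodaira dimension one, it is not dominated by $\bP^2$ or by a two-dimensional torus bundle. Theorem~\ref{thm:main} thus fails for nef classes that are not big.
\end{example}

\begin{thebibliography}{GKPT19}

\bibitem[Bea00]{Bea00} A.~Beauville. Complex manifolds with split tangent bundle. In \emph{Complex analysis and algebraic geometry}, 61--70. de Gruyter, 2000.

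\bibitem[Ber21]{Ber21} H.~Bergner. On the Lipman-Zariski conjecture for logarithmic vector fields on log canonical pairs. \emph{Ann. Inst. Fourier} 71, 2021. arXiv:1712.04052.

\bibitem[BFPT24]{BFPT24} F.~Bernasconi, S.~Filipazzi, Zs.~Patakfalvi and N.~Tsakanikas. A strong counterexample to the log canonical Beauville-Bogomolov decomposition. arXiv:2407.17260.

\bibitem[Bis97]{Bis97} I.~Biswas. Parabolic bundles as orbifold bundles. \emph{Duke Math. J.} 88:305--325, 1997.

\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre and M.~Jonsson. Differentiability of volumes of divisors and a problem of Teissier. \emph{J. Algebraic Geom.} 18:279--308, 2009.

\bibitem[Che25]{Che25} X.~Chen. Admissible Hermitian-Yang-Mills connections over normal varieties. \emph{Math. Ann.}, 2025.

\bibitem[CS20]{CS20} X.~Chen and S.~Sun. Algebraic tangent cones of reflexive sheaves. \emph{Int. Math. Res. Not.}, 2020.

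\bibitem[Dai25]{Dai25} L.~Dailly. Miyaoka-Yau equality and uniformization of log Fano pairs. arXiv:2501.05887.

\bibitem[Del70]{Del70} P.~Deligne. \emph{Équations différentielles à points singuliers réguliers}. Lecture Notes in Math. 163. Springer, 1970.

\bibitem[DPS94]{DPS94} J.-P.~Demailly, Th.~Peternell and M.~Schneider. Compact complex manifolds with numerically effective tangent bundles. \emph{J. Algebraic Geom.} 3:295--345, 1994.

\bibitem[DLB22]{DLB22} S.~Druel and F.~Lo Bianco. Numerical characterization of some toric fiber bundles. \emph{Math. Z.} 300, 2022. arXiv:2003.13818.

\bibitem[EV86]{EV86} H.~Esnault and E.~Viehweg. Logarithmic de Rham complexes and vanishing theorems. \emph{Invent. Math.} 86:161--194, 1986.

\bibitem[FKL16]{FKL16} M.~Fulger, J.~Kollár and B.~Lehmann. Volume and Hilbert function of $\bR$-divisors. \emph{Michigan Math. J.} 65:371--387, 2016.

\bibitem[Gon11]{Gon11} Y.~Gongyo. On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero. \emph{Math. Res. Lett.} 18:991--1000, 2011.

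\bibitem[GKP22]{GKP22} D.~Greb, S.~Kebekus and Th.~Peternell. Projective flatness over klt spaces and uniformisation of varieties with nef anti-canonical divisor. \emph{J. Algebraic Geom.} 31:467--496, 2022. arXiv:2006.08769.

\bibitem[GKPT19]{GKPT19} D.~Greb, S.~Kebekus, Th.~Peternell and B.~Taji. The Miyaoka-Yau inequality and uniformisation of canonical models. \emph{Ann. Sci. Éc. Norm. Supér.} 52:1487--1535, 2019.

\bibitem[HM07]{HM07} C.~Hacon and J.~McKernan. On Shokurov's rational connectedness conjecture. \emph{Duke Math. J.} 138:119--136, 2007.

\bibitem[IJZ25]{IJZ25} M.~Iwai, S.~Jinnouchi and S.~Zhang. The Miyaoka-Yau inequality for singular varieties with big canonical or anticanonical divisors. arXiv:2507.08522.

\bibitem[Jin26]{Jin26} S.~Jinnouchi. The Kobayashi-Hitchin correspondence for nef and big classes. arXiv:2603.10312.

\bibitem[KMM87]{KMM87} Y.~Kawamata, K.~Matsuda and K.~Matsuki. Introduction to the minimal model problem. \emph{Adv. Stud. Pure Math.} 10:283--360, 1987.

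\bibitem[Ked11]{Ked11} K.~Kedlaya. Good formal structures for flat meromorphic connections, II: excellent schemes. \emph{J. Amer. Math. Soc.} 24:183--229, 2011.

\bibitem[Lan04]{Lan04} A.~Langer. Semistable sheaves in positive characteristic. \emph{Ann. of Math.} 159:251--276, 2004.

\bibitem[Lgt75]{Lgt75} S.~Langton. Valuative criteria for families of vector bundles on algebraic varieties. \emph{Ann. of Math.} 101:88--110, 1975.

\bibitem[Moc06]{Moc06} T.~Mochizuki. Kobayashi-Hitchin correspondence for tame harmonic bundles and an application. \emph{Astérisque} 309, 2006.

\bibitem[Moc11]{Moc11} T.~Mochizuki. Wild harmonic bundles and wild pure twistor $D$-modules. \emph{Astérisque} 340, 2011.

\bibitem[Nak04]{Nak04} N.~Nakayama. \emph{Zariski-decomposition and abundance}. MSJ Memoirs 14, 2004.

\bibitem[Sim92]{Sim92} C.~Simpson. Higgs bundles and local systems. \emph{Publ. Math. IHÉS} 75:5--95, 1992.

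\bibitem[Tak03]{Tak03} S.~Takayama. Local simple connectedness of resolutions of log-terminal singularities. \emph{Internat. J. Math.} 14:825--836, 2003.

\end{thebibliography}
\end{document}
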